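# Chaos in the GOY Shell Model up to the Regular Point ε = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the deterministic GOY shell model is chaotic. With a constant force on the first shell it has an invariant measure with positive entropy and a positive maximal Lyapunov exponent, in a parameter range that reaches up to $\epsilon=1$ and is the same for every number $N\ge5$ of shells. The mechanism is captured by an explicit map for bursts. On the regular side we find the exact threshold of global stability for this forcing when $\epsilon\ge1/3$, and an explicit regular window around $\epsilon=1$ for forcing on the fourth shell. With white-noise forcing on two shells, typical trajectories have a positive exponent at small viscosity for every $\epsilon\ne0,1$.

---

The Gledzer–Ohkitani–Yamada (GOY) model [1] is a standard caricature of the turbulent cascade, and its intermittency is attributed to deterministic chaos. Its behavior depends on a parameter $\epsilon$ that fixes the second inviscid invariant. Biferale et al. [2] and Kadanoff, Lohse and Schörghofer [3] studied how the Kolmogorov fixed point loses stability as $\epsilon$ grows. Kockelkoren, Okkels and Jensen [4] computed the maximal Lyapunov exponent for 19 shells. They found that it becomes positive at $\epsilon\approx0.387$ and falls back to zero near $\epsilon=1$, and they explained why the shells decay one after another at $\epsilon=1$ exactly. Rigorous results have concerned fixed points and dimensions. For the related Sabra model, Constantin, Levant and Titi [5] obtained sharp lower bounds on the attractor dimension for specially chosen forces when $\epsilon\in(0,2)\setminus\{1\}$. They also showed that first-shell forcing gives a trivial attractor for $1<\epsilon<2$. A large attractor need not be chaotic, however. Chaos has been proved for the stochastic Lorenz 96 and Galerkin Navier–Stokes systems [6,7] and, with computer assistance, for Kolmogorov flow near one viscosity [8]. We know of no proof for the GOY model. Our purpose is to give one that is analytic and uniform in the number of shells, and to locate the upper end of the chaotic range.

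The model has $N$ complex amplitudes $u_n$ with wave numbers $k_n=2^nk_0$. Writing $\eta=1-\epsilon$, it reads

$$\Big(\frac d{dt}+\nu k_n^2\Big)u_n=i\big(k_nu^*_{n+1}u^*_{n+2}-\epsilon k_{n-1}u^*_{n-1}u^*_{n+1}-\eta k_{n-2}u^*_{n-2}u^*_{n-1}\big)+f\delta_{n,m},\tag{1}$$

with $u_n=0$ outside $1\le n\le N$. The forced shell is $m=1$ in [3] and in the shell map of [4], and $m=4$ in the GOY simulations of [4]. The trivial fixed point is $u_n=f\delta_{n,m}/\nu k_m^2$. Put

$$R=\frac{|f|}{\nu^2k_m^3},\qquad \delta=\frac1R,\qquad q_n=2^{n-m}.$$

We measure velocity in units of $U=|f|/\nu k_m^2$ and time in units of $1/k_mU$. We also rotate the $u_n$ by phases of period three in $n$, with sum $\pi/2$ over a period and with the $m$th equal to $\arg f$. Then (1) becomes

$$\dot x_n=B_n(x)-\delta q_n^2(x_n-\delta_{n,m}),\qquad B_n=q_nx^*_{n+1}x^*_{n+2}-\epsilon q_{n-1}x^*_{n-1}x^*_{n+1}-\eta q_{n-2}x^*_{n-2}x^*_{n-1}.\tag{2}$$

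Real $x$ form an invariant subspace.

The maximal Lyapunov exponent of a trajectory is $\lambda=\lim_{t\to\infty}t^{-1}\ln\|\partial u(t)/\partial u(0)\|$, always quoted in the time unit of (1). For a trajectory that converges to a fixed point, it is the largest real part of an eigenvalue there. Our main result is the following.

**Theorem 1.** *Let $m=1$ and fix any $0<R_1<R_2$. There are $\eta_0,c_0>0$ such that, whenever*

$$N\ge5,\qquad 0<1-\epsilon<\eta_0,\qquad R_1\le R\,(1-\epsilon)^{3/2}\le R_2,$$

*Eq. (1) has a compactly supported ergodic invariant measure with entropy at least $c_0\nu k_1^2$. Almost every trajectory of this measure has*

$$\lambda\ge\frac{c_0\,\nu k_1^2}{|\ln(1-\epsilon)|}>0.$$

Thus every sufficiently small viscosity gives chaos on an interval of $\epsilon$, and every $\epsilon$ slightly below 1 gives chaos on an interval of viscosities. Before proving this we delimit the regular regime.

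**Theorem 2.** *(a) Let $m=1$, $N\ge3$ and $\epsilon\ge1/3$. If $\epsilon(1-\epsilon)R^2<64$, every solution tends to the trivial fixed point, and*

$$\lambda=\nu k_1^2\max\Big\{-1,\ -10+\mathrm{Re}\sqrt{36+\epsilon(1-\epsilon)R^2}\Big\}<0.$$

*If $\epsilon(1-\epsilon)R^2>64$, this point is unstable.*

*(b) Let $m=4$, $N\ge6$ and $R\ge1$. If $|1-\epsilon|R^2\le1/16$, every solution tends to the trivial fixed point, and $\lambda=-\nu k_1^2$. If $1/2\le\epsilon<1$ and $\epsilon(1-\epsilon)R^2\ge128$, this point is unstable.*

For first-shell forcing, the two theorems show that the values of $\epsilon$ at which chaos occurs for some viscosity have supremum exactly 1. Part (b) extends the regular behavior found in [4] from one point to a window, whose width below $\epsilon=1$ has the optimal order $R^{-2}$. The parameters of [4] give $R^2=5\times10^{19}$, so there the trivial fixed point is unstable throughout $1/2\le\epsilon\le1-3\times10^{-18}$.

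To prove Theorem 2, note that for real weights $w_n$,

$$\mathrm{Re}\sum_nw_nx_n^*B_n=\sum_{n=1}^{N-2}q_n(w_n-\epsilon w_{n+1}-\eta w_{n+2})\,\mathrm{Re}(x_nx_{n+1}x_{n+2}).\tag{3}$$

Taking $w_n=1$ gives $\limsup|x|\le1$ for $m=1$. For $m=4$ it gives $\frac12\frac d{dt}|x|^2\le-\delta(|x|^2/64-16/63)$, so eventually $|x|\le5$. For $\beta>0$ define

$$W=\sum_{n>m}\beta^{n-m-1}|x_n|^2,\qquad z_n=q_n\beta^{(n-m-1)/2}|x_n|\quad(n>m),\qquad Z=\sum_{n>m}z_n^2\ge4W.$$

With the weights of $W$, each term $n\ge m$ in (3) is at most $\Gamma|x_n|z_{n+1}z_{n+2}/8$, where

$$\Gamma=\beta^{-3/2}\max\big\{|\epsilon\beta+\eta\beta^2|,\ \tfrac12|1-\epsilon\beta-\eta\beta^2|\big\}.$$

Separating even and odd indices shows that $\sum z_n^2z_{n+1}^2\le Z^2/4$. By Cauchy–Schwarz, these terms therefore add up to at most $\Gamma|x|Z/16$.

Let $m=1$. Then $\frac12\dot W\le(\Gamma|x|/16-\delta)Z$. For $1/3\le\epsilon<1$ choose $\beta=\epsilon/\eta$. Since $\eta\le6\epsilon^2$, this gives $\Gamma=2\sqrt{\epsilon\eta}$, and $W\to0$ when $\epsilon\eta R^2<64$. For $\epsilon=1$, a large $\beta$ makes $\Gamma$ as small as we like. For $\epsilon>1$ we use the Yudovich–Marchioro argument, as in [5]. The weights $w_1=0$, $w_{n+1}=w_n+(\epsilon-1)^{-n}$ annihilate (3), so $\sum w_n|x_n|^2$ decays. In every case $x_n\to0$ for $n\ge2$, and hence $x_1\to1$. In units of $\nu k_1^2$, the eigenvalues at the fixed point are $-1$, the numbers $-q_n^2$ for $n\ge4$, and the roots of $(s+4)(s+16)=\epsilon\eta R^2$. This proves (a).

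Let $m=4$, and put $s=\delta/4$ and $\beta=s^{-2}$. Then $|\eta|\le s^2$ and $\Gamma\le3s$. Define

$$z_2=q_2|x_2|,\quad z_3=q_3|x_3|,\quad V=\sum_n|x_n-\delta_{n,4}|^2,\quad Z_0=\sum_nq_n^2|x_n-\delta_{n,4}|^2.$$

Once $|x|\le5$ we have

$$\begin{aligned}
\tfrac12\dot W&\le-(\delta-s)Z+\tfrac52s^2z_3z_5,\\
\tfrac12\dot V&=-\delta Z_0-\mathrm{Re}\,B_4\le-(\delta-s^2)Z_0+\tfrac s{16}Z+\tfrac58z_3z_5.
\end{aligned}$$

The last term of the first line comes from $n=3$ in (3). Since $z_3z_5\le s(Z_0+Z/4s^2)$,

$$\frac12\frac d{dt}\Big(V+\frac W{4s^2}\Big)\le-\frac{3\delta}8\Big(Z_0+\frac Z{4s^2}\Big),\tag{4}$$

which gives convergence. In the linearized equations the first shell decouples, with eigenvalue $-\delta/64$, that is $-\nu k_1^2$ in the original units. The other shells obey (4) with $Z_0\ge V/16$, so their eigenvalues have real part at most $-3\delta/128$. Hence $\lambda=-\nu k_1^2$.

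Finally, the real linearization on shells $2,3,5,6$ is a closed block with determinant

$$\Big(\frac{\delta^2}{64}+\frac\epsilon{16}\Big)(64\delta^2-\epsilon\eta)+\frac{\eta\delta^2}4.$$

Under the last hypothesis of (b) this is at most $-\eta/128+\eta/2048<0$, so there is a positive eigenvalue. ∎

We now turn to Theorem 1, which we prove by reducing the flow to a map. Take $m=1$ and $x$ real, and set

$$\mu=\sqrt\eta,\quad \tau=\mu t,\quad y_1=x_1,\quad y_n=\frac{x_n}{\mu^{n-2}}\ \ (n\ge2),\quad \kappa=\frac1{R\eta^{3/2}},\quad\gamma=\kappa\eta.$$

By hypothesis $\kappa$ lies in a compact subset of $(0,\infty)$. With a prime for $d/d\tau$, Eq. (2) is exactly

$$\begin{aligned}
y_1'&=y_2y_3-\gamma(y_1-1),\\
y_2'&=2\eta y_3y_4-\epsilon y_1y_3-4\gamma y_2,\\
y_3'&=4\mu^3y_4y_5-2\epsilon y_2y_4-y_1y_2-16\gamma y_3,\\
y_n'&=q_n\mu^ny_{n+1}y_{n+2}-\epsilon q_{n-1}\mu^{n-3}y_{n-1}y_{n+1}-q_{n-2}\mu^{n-4}y_{n-2}y_{n-1}-\gamma q_n^2y_n\quad(n\ge4).
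\end{aligned}\tag{5}$$

We shall use a combination of the energy and the second invariant of the first four shells,

$$h=(1+\eta)y_2^2-(1-\eta^2)y_3^2+(1+\eta^3)y_4^2.\tag{6}$$

The terms $y_1y_2y_3$ and $y_2y_3y_4$ cancel in its derivative, leaving

$$\begin{aligned}h'={}&-8\mu(1-\eta^4)y_3y_4y_5+16\mu^4(1+\eta^3)y_4y_5y_6\\&-8\gamma\big[(1+\eta)y_2^2-4(1-\eta^2)y_3^2+16(1+\eta^3)y_4^2\big].\end{aligned}\tag{7}$$

With $\psi=1-\cos\phi$, introduce new variables by

$$y_1=a\cos\phi,\quad y_2=-a\sin\phi,\quad y_3=v,\quad y_4=2a\psi+b,\quad y_5=-16\pi\mu\,\xi,\quad h=256\pi^2\eta\,g.$$

The small variables are collected in the vector $c=(a-1,b,y_6,\dots,y_N)$. Let $r=|\phi|+|v|$, with the angle $\phi$ represented in $[-\pi,\pi]$. We work in the region

$$\Omega:\qquad|\xi|\le K,\quad|g|\le K,\quad|c|\le\eta^{3/4},$$

where $K$ is fixed below. All $O$ and $o$ symbols refer to $\eta\to0$ and are uniform in $N$, $\kappa$ and the initial point.

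In $\Omega$, Eq. (6) gives

$$v^2=\sin^2\phi+4\psi^2+O(\eta^{3/4}),\tag{8}$$

and the equations of motion take the form

$$\begin{aligned}
\phi'&=v+O(\eta r),\\
v'&=\sin\phi\,(4-3\cos\phi)+O(\eta^{3/4}r+\eta^2),\\
\xi'&=\frac{v\psi}{2\pi}-256\gamma\xi+O(\eta^{3/4}r+\eta^2),\\
g'&=\frac{\xi v\psi}{\pi}-\frac\kappa{32\pi^2}\big(\sin^2\phi-4v^2+64\psi^2\big)+O(\eta^{3/4}r+\eta^{3/2}),\\
|c|'&\le-\gamma|c|+O(\eta r+\eta^2).
\end{aligned}\tag{9}$$

The three middle lines follow by substitution in (5) and (7), using $y_4=O(r^2+\eta^{3/4})$. For the other two, (5) gives

$$\begin{aligned}a^2\phi'&=a^2y_3-\eta y_1y_3(y_1+2y_4)+\gamma y_2(3y_1+1),\\ aa'&=\eta y_2y_3(y_1+2y_4)-\gamma\big[y_1(y_1-1)+4y_2^2\big].\end{aligned}$$

Hence $a'=-\gamma(a-1)+O(\eta r)$, and $b=y_4+2y_1-2a$ obeys $b'=-64\gamma b+O(\eta r+\eta^2)$. For $\mu\le1/2$ and $n\ge5$ we have $q_n\mu^{n-2}\le16\mu^3$. The tail $w=(y_6,\dots,y_N)$ therefore satisfies

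$$|w|'\le-1024\gamma|w|+8\mu^2|y_4y_5|+C\mu^3(|y_5|+|w|)|w|$$

with an absolute constant $C$. This completes (9), and it is the reason why $N$ plays no role.

At $\eta=0$ the pair $(\phi,v)$ is a pendulum with a saddle at the origin. By (8) it moves along one of the two separatrix loops $v=\sigma(\sin^2\phi+4\psi^2)^{1/2}$, $\sigma=\pm1$. Along a loop, $\xi$ changes by $\sigma\int_0^{2\pi}\psi\,d\phi/2\pi=\sigma$. The first term of $g'$ equals $(\xi^2)'$. The second lowers $g$ by

$$p=\frac{3\kappa}{32\pi^2}\int_0^{2\pi}\frac{16\psi^2-\sin^2\phi}{\sqrt{\sin^2\phi+4\psi^2}}\,d\phi=\frac{3\kappa}{32\pi^2}\Big(\frac{112\pi}{9\sqrt3}+\frac{68}3\Big)>0.$$

To evaluate the integral, put $z=\cos(\phi/2)$, which turns it into $\int_{-1}^1(64-68z^2)(4-3z^2)^{-1/2}dz$.

We take the section $\Sigma=\{\phi=\pi\bmod2\pi\}$ at the middle of the loops. On it $v=4\sigma+o(1)$, so it is transverse to the flow, and $(\sigma,\xi,g,c)$ are coordinates. The values half a loop earlier and later are defined by

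$$\xi^\pm=\xi\pm\frac\sigma2,\qquad g^\pm=g+(\xi^\pm)^2-\xi^2\mp\frac p2.\tag{10}$$

Let $T\le\infty$ be the first return time to $\Sigma$, and let a hat denote values at the return.

**Lemma 1.** *Fix $K_0,L,d>0$. Start on $\Sigma$ with $|\xi|,|g|\le K_0$ and $|c|\le\frac34\eta^{3/4}$. For small $\eta$ the following hold.*

*(i) If $T\le L/\eta$, then $T$ and the return point are continuous at this initial point, and*

$$\hat\xi^-=e^{-256\gamma T}\xi^++o(1),\qquad\hat g^-=g^++o(1),\qquad|\hat c|\le e^{-\gamma T}|c|+O(\eta).$$

*(ii) If $|g^+|\ge d$, then $T=O(|\ln\eta|)$ and $\hat\sigma=-\sigma\,\mathrm{sgn}\,g^+$.*

*Proof.* Let $T_*$ be the smallest of $T$, $L/\eta$ and the exit time from $\Omega$. We first show that, with $C$ independent of $K$,

$$r(\tau)\le C\big(e^{-\tau/2}+e^{-(T_*-\tau)/2}\big)+O(\eta^2),\qquad0\le\tau\le T_*.\tag{11}$$

Put $P=(\phi+v)/2$ and $S=(\phi-v)/2$. In a small fixed square $|P|,|S|\le\rho$, Eq. (9) gives

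$$|P'-P|,\ |S'+S|\le\tfrac18(|P|+|S|)+C_K\eta^2.$$

On a time interval $[\tau_1,\tau_2]$ spent in the square, set

$$\Theta(\tau)=e^{-(\tau-\tau_1)/2}+e^{-(\tau_2-\tau)/2}+C_K\eta^2,\qquad M=\max\frac{|P|+|S|}\Theta.$$

Integrate $S$ forward from $\tau_1$ and $P$ backward from $\tau_2$. Since $\Theta(s)\le e^{|s-\tau|/2}\Theta(\tau)$, we get $M\le\rho+4(M/8+1)$, so $M\le2\rho+8$.

By (9) the orbit follows a separatrix from $\Sigma$ into the square in bounded time. By (8) it can leave only near a point where a separatrix meets the boundary. This must be an outgoing branch, because on the incoming ones the field points strictly inward. The orbit then reaches $\Sigma$ in bounded time, unless $T_*$ comes first. This proves (11).

It follows that $\int_0^{T_*}r\,d\tau\le4C+O(\eta)$. By (9), $|c(\tau)|\le e^{-\gamma\tau}|c(0)|+O(\eta)<\eta^{3/4}$. Also $|\xi|$ and $|g|$ stay below a bound that, for small $\eta$, depends only on $K_0$ and the range of $\kappa$. We choose $K$ above this bound. The orbit then stays inside $\Omega$, and $T_*=\min(T,L/\eta)\to\infty$.

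In case (i), continuity follows from transversality. For fixed $\tau_0$, the motion on $[0,\tau_0]$ and on $[T-\tau_0,T]$ converges to the motion on the loops $\sigma$ and $\hat\sigma$. By (11), the rest of the interval contributes $O(e^{-\tau_0/2})+o(1)$ to the integral of every term in $\xi'$ and $g'$ except $-256\gamma\xi$, which we treat by variation of constants. Letting $\eta\to0$ and then $\tau_0\to\infty$ gives

$$\hat\xi=e^{-256\gamma T}\xi^++\frac{\hat\sigma}2+o(1),\qquad\hat g=g^++\hat\xi^2-(\hat\xi^-)^2-\frac p2+o(1).$$

By (10), this is (i).

In case (ii), choose $\tau_0$ so large that $|g-g^+|\le d/2$ and $r\le1$ on $[\tau_0,T_*-\tau_0]$. If $g^+<0$, Eq. (6) gives $v^2\ge-h\ge d\eta$ there. If $g^+>0$, it gives $d\eta\le h=O(\phi^2+\eta^{3/2})$. So $|v|$ in the first case, and $|\phi|$ in the second, stays above a constant times $\mu$. Evaluating (11) at $T_*/2$ shows that $T_*=O(|\ln\eta|)$, and therefore $T=T_*$. The signs of $(\phi,v)$ are $(-\sigma,\sigma)$ at time $\tau_0$ and $(\hat\sigma,\hat\sigma)$ at time $T-\tau_0$. Hence $\hat\sigma=\sigma$ in the first case and $\hat\sigma=-\sigma$ in the second. ∎

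As long as $g^+$ stays away from zero, the loops follow each other so quickly that $\gamma T=o(1)$. Up to $o(1)$, the values after the $j$th loop then obey the map

$$\xi_j=\xi_{j-1}+\sigma_j,\qquad g_j=g_{j-1}+\xi_j^2-\xi_{j-1}^2-p,\qquad\sigma_{j+1}=-\sigma_j\,\mathrm{sgn}\,g_j.\tag{12}$$

Adding up Melnikov integrals over successive loops in this way is the idea of the multi-pulse theory in [9].

Call a finite orbit of (12) a *burst* if $g_0=g_n=0$ and $g_j\ne0$ for $0<j<n$. Write $\alpha=\xi_0$ and $\omega=\xi_n$. Then $g_j=\xi_j^2-\alpha^2-jp$, so $\omega-\alpha$ is a nonzero integer. Changing the signs of all $\xi_j$ and $\sigma_j$ gives the mirror burst. Substitution verifies the following examples.

| Range | Signs $\sigma_j$ | $\alpha$ | $\omega$ | Intermediate $g_j$ |
|---|---|---|---|---|
| $0<p<n$ | $n$ times $+$ | $(p-n)/2$ | $(p+n)/2$ | $-j(n-j)$ |
| $0<p<1$ | $+,-,-,-$ | $1-p$ | $-1-p$ | $3-3p,\ -2p,\ -1-p$ |

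For $p<1$ take the first row with $n=2$ together with the second row. For $p>1/2$ take the first row with two consecutive integers $n>p$. In this way every $p>0$ has two bursts with

$$0<|\alpha_1|<|\alpha_2|<\min(|\omega_1|,|\omega_2|).\tag{13}$$

A burst thus pumps the fifth shell up. During a laminar phase near the saddle, viscosity brings it back down through the starting values of both bursts. We show that the flow can select either one.

For each of the four bursts $X$ (the two in (13) and their mirrors), let $Q_X\subset\Sigma$ be the compact set

$$\sigma=\sigma_1,\qquad|\xi^--\alpha|\le d,\qquad|g^-|\le d,\qquad|c|\le\tfrac12\eta^{3/4}.$$

Choose $d$ so small that the gaps in (13) exceed $3d$ and all intermediate $|g_j|$ exceed $(2n+3)d$. The four sets are then disjoint. Choose $L$ so large that $e^{-256\kappa L}(|\omega_i|+d)<d$ for $i=1,2$. One choice serves for all $\kappa$ near a given value, so by compactness finitely many choices cover the whole range.

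A *crossing* of $Q_X$ is a path in $Q_X$ joining the faces $\xi^-=\alpha-d$ and $\xi^-=\alpha+d$. The next step is a path-stretching argument of the kind used for topological horseshoes [10].

**Lemma 2.** *Let $\eta$ be small. Let $X,Y$ be among the four bursts, with $\alpha_Y\omega_X>0$, and let $X$ have $n$ loops. Every crossing of $Q_X$ contains a subpath that the $n$th return maps continuously onto a crossing of $Q_Y$. Each return takes time at most $L/\eta$.*

*Proof.* Let $\Delta=\xi^--\alpha_X$ and $g^-$ denote the initial values along the path. By Lemma 1, the first $n-1$ returns are continuous and have the signs of $X$. At the $j$th visit to $\Sigma$, $1\le j\le n$,

$$\xi^+=\xi_j+\Delta+o(1),\quad g^+=g_j+2(\xi_j-\alpha_X)\Delta+g^-+o(1),\quad|c|\le\tfrac12\eta^{3/4}+O(\eta).$$

For $j=n$ we have $g_n=0$ and $|\xi_n-\alpha_X|\ge1$. At the two ends of the path, $g^+$ therefore has opposite signs and modulus at least $d/2$. By Lemma 1(ii), both ends make their $n$th return quickly, with opposite values of $\hat\sigma$.

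Let $T$ be the duration of this last return. The part of the path where $T<L/\eta$ is relatively open, and $\hat\sigma$ is locally constant on it. Take the component containing the end at which $\hat\sigma$ is the first sign of $Y$. It does not contain the other end. As we approach its boundary point, $T\to L/\eta$, since otherwise that point would also return before time $L/\eta$.

Along this component, $\hat\xi^-=e^{-256\gamma T}\xi^++o(1)$ moves continuously from within $d+o(1)$ of $\omega_X$ to within $d+o(1)$ of zero. By (13) it passes through $[\alpha_Y-d,\alpha_Y+d]$. Select a subpath on which it joins the endpoints of this interval without leaving it.

On the subpath, (13) implies $\gamma T\ge\theta$ for a fixed $\theta>0$. Lemma 1(ii) then forces $|g^+|<d/2$, so $|\hat g^-|\le d$. Finally,

$$|\hat c|\le\tfrac12e^{-\theta}\eta^{3/4}+O(\eta)\le\tfrac12\eta^{3/4}.$$

The image is thus a crossing of $Q_Y$. ∎

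We can now finish the proof of Theorem 1. Each burst $X$ has exactly two admissible successors $Y$. Start from one crossing and apply Lemma 2 repeatedly. The resulting subpaths are nested and compact, so every infinite sequence of admissible choices is realized by a solution.

Let $\Pi$ be the first return map. Consider the points of $\bigcup Q_X$ that go on forever from each $Q_X$ to some $Q_Y$ in $n_X$ returns, each of duration at most $L/\eta$. Together with their intermediate returns they form a set $\Lambda$ with $\Pi(\Lambda)\subset\Lambda$. By Lemma 1(i), $\Lambda$ is compact and $\Pi$ is continuous on it.

Let $\bar n$ be the larger burst length. Two sequences that first differ at the $k$th choice give orbits that lie in different sets $Q_Y$ after the same number of returns, at most $k\bar n$. These sets are a positive distance apart, so

$$h_{\rm top}(\Pi|_\Lambda)\ge\frac{\ln2}{\bar n}.$$

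The variational principle supplies an ergodic measure for $\Pi$ with at least half this entropy. By Abramov's formula, the corresponding ergodic measure of the flow has that entropy divided by the mean return time [11]. This is at least $\eta\ln2/(2\bar nL)$ per unit of $\tau$. Since $\tau$ is $\mu R\nu k_1^2$ times the time of (1), the entropy in the original units is at least

$$\frac{\ln2}{2\bar nL\kappa}\,\nu k_1^2.$$

By Ruelle's inequality [11], the sum of the positive Lyapunov exponents within the real subspace is at least as large. In $\Omega$, the Jacobian of the quadratic terms of (5) is a band matrix with bounded entries. Hence $j$-dimensional volumes grow at a rate of at most $Cj-\gamma4^{j-1}$, and only $O(|\ln\eta|)$ exponents can be positive. Allowing complex perturbations can only increase the largest one. This gives the bound on $\lambda$. ∎

Theorem 1 has two limitations. The chaotic set is not shown to attract, and the proof needs $\epsilon$ near 1 and the force on the first shell. In particular it does not locate the lower transition measured in [4]. When the force is white in time, however, we can treat typical trajectories and all $\epsilon\ne0,1$, including the standard value $1/2$.

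**Theorem 3.** *Let $N\ge5$, $m\in\{1,4\}$ and $\epsilon\ne0,1$. Replace the force in (1) by independent complex white noises of fixed nonzero strength on shells $m$ and $m+1$. Then the stationary measure is unique and has a smooth density, and its maximal exponent satisfies $\lambda/\nu\to\infty$ as $\nu\to0$.*

We use the criterion of Bedrossian, Blumenthal and Punshon-Smith [6, Theorem C]. It concerns equations $dx=(B(x)-\nu Ax)\,dt+\sum X_k\,dW^k$, where the $X_k$ are constant, $A$ is symmetric and positive definite, and $B\not\equiv0$ is quadratic and preserves energy and volume. Consider the process formed by the position and a unit tangent vector. If it satisfies the parabolic Hörmander condition uniformly in $\nu\in(0,1)$ and has a unique stationary density, then $\lambda/\nu\to\infty$. What is new here is the verification of these two hypotheses for the GOY model.

The derivative of $B$ in a direction belonging to shell $l$ is the linear field $x\mapsto\zeta M_lx^*$, with $\zeta\in\mathbb C$. In terms of matrix units $E_{ij}$,

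$$M_l=q_{l-2}F_{l-2}+q_{l-1}G_{l-1}-q_lH_l,$$

$$F_n=E_{n,n+1}-\epsilon E_{n+1,n},\quad G_n=E_{n,n+2}-\eta E_{n+2,n},\quad H_n=\epsilon E_{n+1,n+2}+\eta E_{n+2,n+1},$$

where only $1\le n\le N-2$ occur. We claim that these fields generate $\mathfrak{sl}(2N,\mathbb R)$.

Complexify, using coordinates $(x,x^*)$. Since $\zeta$ is arbitrary, the algebra contains

$$X^+=\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad X^-=\begin{pmatrix}0&0\\X&0\end{pmatrix}$$

for $X=M_l$. Let $J$ be the space of all $X$ for which it contains both. It is closed under $\{X,Y,Z\}=XYZ+ZYX$, because $[[X^\pm,Y^\mp],Z^\pm]=\{X,Y,Z\}^\pm$. The two off-diagonal blocks generate $\mathfrak{sl}(2N,\mathbb C)$, so it suffices to show that $J$ contains every $E_{ij}$.

Each of $F_n,G_n,H_n$ involves one pair of indices $i,j$, and its square is a nonzero multiple of $E_{ii}+E_{jj}$. If such a matrix $X$ lies in $J$, the operator $\{X,X,\cdot\}$ multiplies each of the others by a factor proportional to the number of shared indices. Polynomials in this operator separate terms with different overlaps. Starting from $H_1\propto M_1$, we extract $F_2$ from $M_4$ and $H_3$ from $M_3$. Using $H_3$, we then extract $F_1$ from $M_3$ and $G_1$ from $M_2$.

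Since $\epsilon^2+\eta>0$, the matrices $F_2$ and $H_1$ span $E_{23}$ and $E_{32}$. Next,

$$\{E_{23},E_{32},F_1\}=-\epsilon E_{21},\qquad\{E_{23},E_{32},G_1\}=E_{13},$$

which also yields $E_{12}$ and $E_{31}$. The identity $\{E_{12},E_{23},E_{31}\}=E_{11}$ and its cyclic versions complete the block $i,j\le3$.

Suppose that $J$ contains the block $i,j<n$, where $4\le n\le N$. Subtracting known terms from $M_{n-2}$ gives $H_{n-2}\in J$, and

$$\{E_{11},E_{1,n-1},H_{n-2}\}=\epsilon E_{1n},\qquad\{H_{n-2},E_{n-1,1},E_{11}\}=\eta E_{n1}.$$

The products $\{E_{i1},E_{11},E_{1j}\}$ now give the block $i,j\le n$. The claim follows by induction.

Bracketing the drift with a constant field in shell $l$ and with another constant field $e$ gives the constant fields $\zeta M_le^*$. For the unit vectors $e_n$,

$$M_ne_{n+1}=q_{n-1}e_{n-1}-\eta q_ne_{n+2},$$

so shells 1 and 2 generate all the others. From shells 4 and 5 we obtain $e_2$ from $M_4^2e_5$, then $e_3$ from $M_4e_2$, and then $e_1$ from $M_2e_3$.

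Every affine field with traceless linear part is therefore a combination of finitely many brackets, with coefficients bounded for $\nu\in(0,1)$. These fields generate the group of volume-preserving affine maps, which is transitive on positions and tangent directions. This is the uniform Hörmander condition.

For uniqueness we use the saturation method of control theory [12]. If $e$ belongs to a single shell, then $B(e)=0$. Translating the drift by $se$, dividing by $|s|$ and letting $s\to\pm\infty$ therefore produces its bracket with $e$, with both signs. Fields available with both signs are closed under brackets. The preceding construction thus shows that the position and tangent direction are approximately controllable. By the support theorem, every stationary measure has full support. Hörmander's theorem gives the strong Feller property and smooth densities, so the stationary measure is unique. It exists by the energy estimate. The criterion of [6] now proves Theorem 3. ∎

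---

[1] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); K. Ohkitani and M. Yamada, Prog. Theor. Phys. **81**, 329 (1989).

[2] L. Biferale, A. Lambert, R. Lima and G. Paladin, Physica D **80**, 105 (1995).

[3] L. Kadanoff, D. Lohse and N. Schörghofer, Physica D **100**, 165 (1997); chao-dyn/9603011.

[4] J. Kockelkoren, F. Okkels and M. H. Jensen, *Chaotic Behavior in Shell Models and Shell Maps*, chao-dyn/9801029.

[5] P. Constantin, B. Levant and E. S. Titi, J. Stat. Phys. **127**, 1173 (2007); physics/0611004.

[6] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Invent. Math. **227**, 429 (2022); arXiv:2007.15827.

[7] J. Bedrossian and S. Punshon-Smith, Commun. Math. Phys. **405** (2024); arXiv:2106.13748. These authors point out that the GOY model belongs to the class treated in [6], and they verify the Lie algebra condition for Galerkin Navier–Stokes.

[8] M. Cadiot, *The Navier–Stokes equations are chaotic*, arXiv:2612.09214.

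[9] T. J. Kaper and G. Kovačič, Trans. Amer. Math. Soc. **348**, 3835 (1996); R. Camassa, G. Kovačič and S.-K. Tin, Arch. Rational Mech. Anal. **143**, 105 (1998).

[10] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001). The formulation by stretching along paths is due to D. Papini and F. Zanolin.

[11] P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982); L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959); D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978).

[12] V. Jurdjevic and I. Kupka, Math. Ann. **272**, 361 (1985); V. Jurdjevic, *Geometric Control Theory* (Cambridge University Press, 1997), Chap. 3.
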